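# Rigorous extinction and survival in probabilistic cellular automata with logistic growth and weak Allee effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the mixed probabilistic cellular automaton $p254$–$q72$, a non-monotone model of a population subject to crowding and to a weak Allee effect, has an extinction-survival transition at $p^*\simeq0.381$. We prove that both phases exist, with explicit bounds. The population dies out exponentially fast from every initial state for $0<p\le1/3$, and it survives for $p\ge0.56$. The first range contains the whole interval in which the mean field approximation is bistable. We then determine exactly which left-right symmetric elementary automata with an absorbing empty state have such a transition in the colonisation probability $\phi(001)$: those with $\phi(011)\max\{\phi(010),\phi(111)\}<1$. Survival holds above a threshold that does not depend on the other transition probabilities.

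**Keywords:** population dynamics · Allee effect · mixed cellular automata · non-attractive particle systems · oriented percolation

## 1 Introduction

Probabilistic cellular automata (PCA) are lattice Markov chains whose cells are updated in parallel by a local random rule. When the empty configuration is absorbing, they may pass from extinction to survival as a parameter varies [1,2]. Most rigorous tools for this transition require monotonicity, which means that adding individuals never harms the population.

Models of crowding lack this property. Mendonça [3] introduced one such model, the mixture $p254$–$q72$ of elementary rules 254 and 72, which penalises both crowded and isolated individuals. Its mean field map predicts a first-order transition at $p_0=(8-2\sqrt5)/11\simeq0.321$. His simulations instead indicate a directed percolation transition at $p^*=0.38108(1)$. He also reported transitions in three variants, proposed a two-parameter version, and raised the problem of recognising which mixtures have a transition; see also [4,5].

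We know of no rigorous study of this PCA. Comparison with Liggett's bound for oriented bond percolation [6] gives survival for $p>2/3$. For other mixtures there are ergodicity and absorption results [7,8], and there are limit theorems for the non-attractive Domany–Kinzel model [9]. The recent shape theorem for non-monotone systems [10] takes a comparison with supercritical percolation as a hypothesis. The closest earlier work on survival is by Bramson and Neuhauser [11], who treat small random perturbations of a class of deterministic nearest-neighbour rules.

Here we prove that PCA $p254$–$q72$ has both phases and confine the transition to $[1/3,\,0.56]$. We also decide whether a transition in $\phi(001)$ exists for every symmetric elementary PCA. In contrast with [11], the rule inside the population is arbitrary and need not be close to deterministic.

Section 2 states the results. Sections 3 and 4 treat the two phases of PCA $p254$–$q72$, and Section 5 treats general rules. Section 6 discusses what remains open.

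## 2 PCA dynamics and main results

Given $x^t\in\{0,1\}^{\mathbb Z}$, the cells at time $t+1$ are independent, and cell $i$ is occupied with probability $\phi(x^t_{i-1}x^t_ix^t_{i+1})$. Throughout,
$$\phi(000)=0,\qquad \phi(001)=\phi(100)=a,\qquad \phi(011)=\phi(110). \tag{1}$$
We call $a$ the colonisation probability. A cell is *barren* if its neighbourhood is $000$, *frontier* if it is $001$ or $100$, and *inner* otherwise. Barren and inner cells are never adjacent. A population *survives* if it is never empty.

PCA $p254$–$q72$, with $q=1-p$, is the case
$$a=\phi(010)=\phi(101)=\phi(111)=p,\qquad \phi(011)=1 .$$

**Theorem 1.** *Consider PCA $p254$–$q72$.*

*(i) For each $0<p\le1/3$ there are $C,c>0$ such that $P(x_i^t=1)\le Ce^{-ct}$ for all $i$, $t$ and initial states. On a ring of $L$ cells the mean extinction time is $O(\log L)$.*

*(ii) For $p\ge0.56$, every nonempty population survives with probability at least $1/2$. There is a translation-invariant stationary measure of density at least $p/2$.*

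The value $p=0$ must be excluded, because an isolated pair $11$ is then frozen.

**Theorem 2.** *Consider any PCA satisfying (1).*

*(i) There is an absolute constant $a_1<1$ such that, for $a_1\le a<1$ and all values of the other four probabilities, every finite nonempty population survives with probability at least $1/2$. There is also a stationary measure other than the empty state.*

*(ii) Fix the other four probabilities. All finite populations die out almost surely for all sufficiently small $a>0$ if and only if*
$$\phi(011)\max\{\phi(010),\phi(111)\}<1. \tag{2}$$

In the variants proposed in [3], some of the other probabilities vary with $a$. They are covered by the next statement.

**Theorem 3.** *Let $0<\lambda\le1$. There is $a_0(\lambda)>0$ such that every PCA (1) with $\phi(011)=1$, $\phi(010)=a$ and $\phi(111)\le1-\lambda$ dies out from finite populations for $0<a\le a_0(\lambda)$. It survives with positive probability for $a_1\le a<1$.*

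Thus PCA $p254$–$q104$, $p126$–$q104$ and $p126$–$q72$ have both phases. So does the two-parameter model with $a=\phi(010)=1-\alpha$ and $\phi(101)=\phi(111)=1-\lambda$, for every crowding intensity $\lambda>0$.

## 3 The extinction phase

### 3.1 A weight for the edge

We show that the edge of the population retreats on average, once its position is corrected by a function of the nearby cells. Ziezold and Grillenberger [12] used such finite windows for the contact process. Without monotonicity, we must allow every configuration behind the window and control the dependence on $p$ separately.

Suppose $x$ has a rightmost individual, at $r$. Its *word* is $w=x_rx_{r-1}x_{r-2}\cdots$. Table 1 assigns a weight $U(w)$ according to the prefix of $w$.

**Table 1.** The weight $U$.

| prefix | $U$ | prefix | $U$ | prefix | $U$ | prefix | $U$ |
|---|---|---|---|---|---|---|---|
| 110 | 0 | 10110 | 116 | 101011 | 183 | 100111 | 180 |
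| 1110 | 64 | 10111 | 150 | 100100 | 218 | 10000 | 243 |
| 11110 | 55 | 10100 | 204 | 100101 | 204 | 100010 | 243 |
| 11111 | 67 | 101010 | 218 | 100110 | 154 | 100011 | 201 |

The *pattern* $\pi$ of $w$ lists the values of $\phi$ at $r+1,r,r-1,\dots$, with the symbol $?$ standing for $p$. The symbols $0$ and $1$ are never adjacent in a pattern. A *sample* $\omega$ of $\pi$ replaces each $?$ by an independent Bernoulli$(p)$ variable.

If $\omega$ consists of $m$ zeros followed by a word $w'$, put
$$\Psi(\omega)=100(m-1)+U(w'),\qquad J(\pi)=E\Psi(\omega),$$
with $\Psi=\infty$ when $\omega$ is all zeros. In one step, $100r-U$ changes by $U(w)-\Psi$. We shall prove that
$$J(\pi)>U(w)\quad\text{for every word } w \text{ and all } 0<p\le1/3. \tag{3}$$

For a string $\sigma$ starting with $1$, let $\langle\sigma\rangle$ be the mean weight of its sample. A star denotes any continuation that can occur in a pattern.

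If $w$ starts with $110$, its pattern is $?11?X*$ and
$$J=p\,(\langle111?X\rangle-100)+qp\,\langle111X*\rangle .$$
If $X\ne1$, both averages are at least $64q+55p\ge61$. If $X=1$, they are at least $64$ and $55$ respectively. In either case $J\ge2p/3>0$.

### 3.2 The remaining words at $p=1/3$

Conditioning on the first symbol gives
$$J(?\rho)=\tfrac13\big(100+\langle1\rho\rangle+2J(\rho)\big),\qquad J(0\rho)=100+J(\rho). \tag{4}$$

Table 1 yields the following sums for bits $X,Y$. For example, the first entry is $4\cdot183+2\cdot150+2\cdot64+67$.

| $XY$ | 11 | 10 | 01 | 00 |
|---|---|---|---|---|
| $9\langle1?1?XY\rangle$ | 1227 | 1367 | 1231 | 1231 |
| $27\langle1??1?X\rangle$ | 3293 | 3293 | 3301 | 3301 |
| $27\langle1???XY\rangle$ | 3555 | 3927 | 3991 | 4047 |

We need two more evaluations.

- $9\langle1??XYZ\rangle$ equals $983$ for $XYZ=110$ and is at least $1087$ otherwise.
- For $X=1$, $3\langle1?XYZW\rangle$ equals $287$ if $YZ=10$ and is at least $367$ otherwise. For $X=0$, it equals $308$ if $YZW=110$ and is at least $360$ otherwise.

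Two given consecutive symbols of a sample equal $10$ with probability at most $2/3$. Rounding down, we obtain
$$\begin{gathered}
\langle1?*\rangle\ge104.55,\quad \langle1??*\rangle\ge113.07,\quad \langle1???*\rangle\ge131.66,\\
\langle1????*\rangle\ge142.43,\quad \langle1?????\rangle\ge146.41,
\end{gathered}\tag{5}$$
$$\langle1?1?*\rangle\ge136.33,\quad \langle1??1?*\rangle\ge121.96,\quad \langle1???1?\rangle\ge140.85. \tag{6}$$

*Words starting with 111.* The pattern is $?1\rho$, and $J=\frac13(\langle11\rho\rangle-100+2\langle1\rho\rangle)$.

| prefix | pattern | $\langle11\rho\rangle$ | $\langle1\rho\rangle\ge$ | $J\ge$ |
|---|---|---|---|---|
| 1110 | $?1?1?*$ | 59/3 | 136.33 | 64.1 |
| 11110 | $?1??1?*$ | 65/3 | 121.96 | 55.1 |
| 11111 | $?1???1?*$ or $?1????*$ | 187/9 | 140.85 | 67.4 |

*Words starting with 10.* We claim that $J(\rho)\ge0$ whenever $\rho$ is a tail of a pattern that begins before the pattern's first $1$.

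- If $\rho$ starts with $0$, then $\Psi\ge0$.
- If it starts with $??$ or $?0$, then $J(\rho)\ge-100/3+400/9>0$.
- If it starts with $?1$, it is itself the pattern of a word starting with $11$, and these were treated above.

By (4) and (5), such tails satisfy $J(?^n*)\ge j_n$, where
$$j_1,\dots,j_7=0,\ \ 68.18,\ \ 116.47,\ \ 154.86,\ \ 184.05,\ \ 204.83,\ \ 218.69 .$$
Starting instead from $J(?0*)\ge(100+116+200)/3>138$ gives
$$J(?^n0*)\ge j_n+138(2/3)^{n-1}.$$
Starting from $J(?1?*)>55$ and using (6) gives $J(?^n1?*)\ge115.44,\ 150.94,\ 180.9$ for $n=2,3,4$. These bounds settle nine prefixes.

| prefix | pattern | $J\ge$ |
|---|---|---|
| 10110 | $?^3*$ | 116.4 |
| 10111 | $?^31?*$ | 150.9 |
| 100110 | $?^4*$ | 154.8 |
| 100111 | $?^41?*$ | 180.9 |
| 101011 | $?^5*$ | 184.0 |
| 100101, 10100 | $?^6*$ or $?^50*$ | 204.8 |
| 101010, 100100 | $?^7*$ or $?^60*$ | 218.6 |

The last three prefixes have pattern $???0\rho$. By (4),
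$$J=100+\tfrac13\langle1??0\rho\rangle+\tfrac29\langle1?0\rho\rangle+\tfrac4{27}\langle10\rho\rangle+\tfrac8{27}J(\rho).$$
The entries below are lower bounds. The second row uses the fact that a pattern symbol following $0$ is $0$ or $?$.

| prefix | $\rho$ | $\langle1??0\rho\rangle$ | $\langle1?0\rho\rangle$ | $\langle10\rho\rangle$ | $J(\rho)$ | $J$ |
|---|---|---|---|---|---|---|
| 100011 | $?1*$ | 152.6 | 129.3 | 152.6 | 0 | 202 |
| 10000 | $0*$ | 160.4 | 152.6 | 185.3 | 100 | 244 |
| 100010 | $???*$ | 158.5 | 149.5 | 177.1 | 116 | 246 |

This proves (3) at $p=1/3$.

Let $J_B=E\min(\Psi,B)$. This is a continuous function of $w$ that increases to $J$ as $B\to\infty$. The set of words is compact, so we can fix $B\ge400$ such that $J_B-U$ has a positive minimum at $p=1/3$.

### 3.3 Smaller values of $p$

We show that $J_B$ decreases with $p$ on $(0,1/3]$ unless $w$ starts with $110$. Let $\omega^i$ be $\omega$ with its $i$th symbol changed to $1$. Then
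$$q\,\frac{dJ_B}{dp}=E\sum_{i:\ \pi_i=?,\ \omega_i=0}\big[\min(\Psi(\omega^i),B)-\min(\Psi(\omega),B)\big]. \tag{7}$$
Table 1 gives two facts about the terms of this sum.

- At most one change behind the first $1$ increases $\Psi$. It can occur only for the prefixes $110$, $11101$, $11110$, $10110$, $100110$ and $101000$. The increase is at most $67$ for the first prefix and at most $34$ for the others.
- A change $j$ places ahead of the first $1$ lowers $\Psi$. The decrease is at least $84$ if $j\ge2$. If $j=1$, it is at least $216$ for a word starting with $10$, and at least $36$ otherwise.

In (7), keep only the first symbol and the one possible increase. The sum is then at most $67$, $31$, $-182$ or $0$ according as $\omega$ starts with $1$, $011$, $010$ or $00$. Truncation at $B\ge400$ preserves these bounds.

The pattern starts with $???$ or $?1?$, so $h=P(\omega_2=1)\ge p$. Hence
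$$q\,\frac{dJ_B}{dp}\le67p-qh(182q-31p)\le67p-\tfrac23\,p\cdot111<0 .$$
For words starting with $110$ the truncation has no effect, and Section 3.1 applies. Therefore $\min_w(J_B-U)>0$ for each $0<p\le1/3$.

### 3.4 Proof of Theorem 1(i)

The increment of $100r_t-U$ is at most $U-\min(\Psi,B)$, which is bounded and has uniformly negative conditional mean. Taking a small exponential moment gives
$$P(r_t\ge r_0+k)\le Ce^{-\gamma k-ct} \tag{8}$$
for some $C,\gamma,c>0$.

Suppose $[-n,n]$ is empty. The populations on its two sides evolve separately until one of them enters $[-1,1]$. By (8), this first happens at step $t$ with probability at most $2Ce^{-\gamma n-ct}$. Fix $n$ so that these bounds sum to at most $1/2$.

If $[-n,n]$ is not empty, it is empty $2n+2$ steps later with probability bounded below. Indeed, let every non-barren cell of $[-n-1,n+1]$ become occupied for $2n+1$ steps. This fills that interval, and each cell of $[-n,n]$ then dies with probability $q$.

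We can therefore make repeated attempts to empty the origin forever. Each attempt succeeds with probability bounded below, and the durations of failed attempts have uniform exponential tails. So the last time the origin is occupied has a uniform exponential tail.

For $t<L/2$, a cell on the ring has the same law as in the periodically extended system. The ring is thus nonempty with probability at most $CLe^{-ct}$. Restarting after a multiple of $\log L$ steps gives the bound on the mean. ∎

## 4 The active phase

Let $N(\eta)$ be the set of non-barren cells of $\eta$. In three-neighbour oriented site percolation, $\eta^{t+1}$ is obtained by keeping each cell of $N(\eta^t)$ independently with probability $p$. Using the same coins for both processes, $x^0\ge\eta^0$ implies $x^t\ge\eta^t$. It suffices to study $\eta$.

We decouple adjacent gaps, in the spirit of the renewal approximation of Holley and Liggett [13]. The decoupling rests on the following theorem of van den Berg, Häggström and Kahn [14, Theorem 4], which they used to prove a conjecture of Konno.

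> Consider independent bond percolation on a finite planar directed graph. Let a set $S$, vertices $a_i$, a vertex $o$ and vertices $b_j$ lie in this cyclic order on a face-bounding cycle. Given $S\to o$, the indicators of $S\to a_i$ and of $S\not\to b_j$ are positively associated.

One step of $\eta$ consists of two layers of always-open edges $i\to i\pm\frac12$, followed by vertical edges open with probability $p$. This graph is planar. We restrict it to large rectangles, bounded by edges of probability zero, and take $S$ to be the bottom row. It follows that, *given $\eta^t_0=1$, a decreasing function of the cells left of $0$ and a decreasing function of the cells right of $0$ are negatively correlated.*

Start from the full configuration, so that $\eta^t$ decreases stochastically with $t$. Let $s_t(n)$ be the probability that $n$ given consecutive cells are empty. It is nondecreasing in $t$, and summable in $n$ because $\eta^t$ has finite-range dependence. Fix $t\ge1$ and write
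$$N=N(\eta^t),\qquad v=s_t(3)=P(0\notin N),\qquad g=P(0\in N,\ 1\notin N).$$

We have $s_{t+1}(n)=Eq^{|N\cap[1,n]|}$. On summing over $n$, the terms with $n\in N$ contribute $q/p$. In the other terms, translate $n$ to $0$ and split again according to whether the left endpoint lies in $N$. This gives
$$\sum_{n\ge1}s_{t+1}(n)=(1+v)\frac qp+\sum_{n\ge3}s_t(n)+K,$$
$$K=\sum_{j<0}E\big[q^{|N\cap[j,0]|};\ j,0\notin N,\ N\cap[j,0]\ne\emptyset\big].$$
Now $s_{t+1}(1)=q+pv$ and $s_{t+1}(2)=q^2+(1-q^2)v-p^2g$. Since $s_{t+1}\ge s_t$, we get
$$2v\Big(1-\frac qp\Big)\le(1-v)\frac{q^3}p+p^2g+K. \tag{9}$$

*Bound on $g$.* Runs of $N$ have length at least three. So a window of three cells meets both $N$ and its complement with probability at least $3g$. At $m=1,2$, the function $q^m$ lies below its chord from $m=0$ to $m=3$ by at least $p^2(1+2q)/3$. Therefore
$$v\le s_{t+1}(3)\le v+(1-v)q^3-p^2(1+2q)g. \tag{10}$$

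*Bound on $K$.* Translate the first individual to the right of $j$ to the origin. Then $K=E[\eta_0^tA_-A_+]$, where $A_-$ counts the barren cells between $0$ and the next individual on its left, and
$$A_+=\sum_{i>0,\ i\notin N}q^{|N\cap[-1,i]|}.$$
Given $\eta^t_0=1$, these are monotone limits of local decreasing functions of the two sides. Also $E[\eta^t_0A_-]=v$, and $P(\eta_0^t=1)\ge P(\eta_0^{t+1}=1)=p(1-v)$.

Translating once more,
$$E[\eta^t_0A_+]=E\Big[\sum_{y<0}\eta^t_y\,q^{|N\cap[y-1,0]|};\ 0\notin N\Big].$$
The nearest individual contributes $q^3$. Each further one multiplies the previous term by $q$ if it is adjacent to its predecessor, and by at most $q^2$ otherwise. Condition on $\eta^{t-1}$ and reveal the last layer of coins from right to left. Adjacency then has conditional probability at most $p$.

The mean multiplier is thus at most $pq+q^3$, which is less than $1/3$ for $p\ge0.56$. So $E[\eta_0^tA_+]\le\frac32q^3v$, and negative correlation gives
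$$K\le\frac{3q^3v^2}{2p(1-v)}. \tag{11}$$

If $v=1/2$, then (9)–(11) imply
$$2\Big(1-\frac qp\Big)\le q^3\Big(\frac5{2p}+\frac1{1+2q}\Big).$$
At $p=0.56$ the left side is $3/7>0.428$, whilst the right side is less than $5(0.44)^3<0.426$. The left side increases with $p$ and the right side decreases. Hence $v\ne1/2$ for all $p\in[0.56,1]$.

For fixed $t$, $v$ is a polynomial in $p$ that vanishes at $p=1$. Thus $v<1/2$ on the whole interval, for every $t$.

By reversing percolation paths, $1-v$ is the probability that a single individual has descendants at time $t$. This proves the survival claim. From the full configuration, the density of $x^t$ stays above $p/2$, and a Cesàro limit of its laws is the required stationary measure. Theorem 1(ii) follows. ∎

## 5 General symmetric PCA

The comparison in Section 4 is useless when, for example, $\phi(111)=0$, because an arbitrarily long occupied interval can then die in one step. We use a different argument. In Sections 5.1–5.3, $\varepsilon=1-a\in(0,1/4]$ and all constants are absolute. A frontier cell *fails* if it stays empty.

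### 5.1 Losses at an edge

For a population with a rightmost individual, define the *loss* $Z_t=r_t+1-r_{t+1}\in[0,\infty]$. Put $Z_t=0$ once the population is empty. Left edges are treated symmetrically. Let $\theta(L)=10\varepsilon(1+\ln L)$.

**Lemma 4.** *Suppose $16\,\theta(T)\log_2T\le1$. For every such population and every $L\le T$,*
$$E\sum_{t<L}\min(Z_t,L)\le\theta(L)L .$$
*In particular, for $0<u\le1$, the total loss in $L$ steps is at least $uL$ with probability at most $\theta(T)/u$.*

*Proof.* We use induction on $L$. For $1\le\ell\le L$, call a time $t$ before extinction *$\ell$-exposed* if the $\ell-1$ cells ending at $r_t$ are empty at time $t+1$. Then $Z_t\ge\ell$ exactly when $t$ is $\ell$-exposed and cell $r_t+1$ fails. That failure is independent of exposure and has probability $\varepsilon$. So it suffices to bound the mean number of $\ell$-exposed times below $L$ by $10L/\ell$.

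This is trivial for $\ell<4$. Otherwise let $k=\lfloor\ell/4\rfloor$. If $t$ is $\ell$-exposed and $r_t+1$ does not fail, the newborn has at least $\ell-1$ empty cells behind it. For $k$ steps its family evolves as if alone, within $2k+1$ cells. Another $\ell$-exposed time in $(t,t+k]$ requires this family to have at most one member at some age $1\le s\le k$.

In that event one of the family's two edges has lost at least $s$ in $s$ steps. By induction, the probability that this happens for some $s\in(2^{j-1},2^j]$ is at most $4\theta(T)$; here $2^j<2k<L$. Summing over at most $\log_2T$ values of $j$ gives at most $1/4$.

So each exposed time is followed by another within $k$ steps with conditional probability at most $\varepsilon+1/4\le1/2$. Any $k+1$ consecutive times therefore contain at most two exposed times on average. The total is at most $2(L/(k+1)+1)\le10L/\ell$. ∎

### 5.2 Long intervals rarely collapse

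**Lemma 5.** *There are $c,C>0$ such that, for any initial state and $t\ge3$, the probability that $M$ given consecutive cells are all inner at time $t$ and all empty at time $t+1$ is at most $(1-c\varepsilon^6)^{\lfloor M/C\rfloor}$.*

*Proof.* Let $f$ be the symmetric rule that gives each inner neighbourhood its more likely outcome, with ties resolved to $1$. We first show that there is no $f$-orbit
$$u\to v\to w\to z\to\text{empty}$$
of bi-infinite configurations in which none of $u,v,w,z$ contains $00$.

Suppose $f(101)=0$. Zeros then persist, so their neighbours must survive in the first two steps. If $f(111)=1$, then $v=u$. If $f(111)=0$, then $v$ has no $111$, so $w=v$. Either way the orbit reaches a nonempty fixed point, a contradiction.

Suppose $f(101)=1$. Then $z$ is all ones and $f(111)=0$. Hence $w$ has no $111$, and blocks of ones in $u$ and $v$ have length at most three. There are three cases.

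- If $f(011)=0$, then $v$ must alternate. Thus either $w$ is all ones or $z$ alternates, and both are impossible.
- If $f(011)=f(010)=1$, the zeros of $w$ are the centres of the blocks $111$ of $v$. They are at least four apart, so $w$ contains $111$, which is impossible.
- If $f(011)=1$ and $f(010)=0$, then $w=\cdots011011\cdots$. Neither $u$ nor $v$ has a block of length two, since it would produce $1111$. The zeros of their images are the block centres, at distance $2$, $3$ or $4$ for neighbouring block lengths $(1,1)$, $(1,3)$ or $(3,3)$. So the blocks of $v$ alternate between lengths one and three, and its zeros are alternately two and four apart. A block of $u$ would then have both length one and length three.

By compactness, there is $R\ge3$ such that, for every $f$, the cells of $[-R,R]$ cannot all be inner at four consecutive times, follow $f$ at each, and end up empty.

Next, suppose cell $i$ has neighbourhood $001$. Cell $i-1$ is then barren or frontier. With probability at least $\varepsilon^2$, it stays empty and cell $i$ takes the value opposite to the new value of cell $i-2$. Cell $i-1$ is then frontier. The case $100$ is symmetric.

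Now inspect $[-R,R]$ successively at times $t-3,\dots,t$.

- If it contains a frontier cell, then with probability at least $\varepsilon^6$ there is one in $[-R-3,R+3]$ at time $t$.
- If it is all barren, its centre is still barren at time $t$.
- Otherwise it is all inner, and it follows $f$ for one step with probability at least $2^{-2R-1}$.

Hence, given $x^{t-3}$, the window $[-R-3,R+3]$ avoids the event in the lemma with probability at least $2^{-8R-4}\varepsilon^6$. Windows more than eight cells apart are conditionally independent. ∎

### 5.3 Proof of Theorem 2(i)

Set
$$M=\lceil\varepsilon^{-7}\rceil,\qquad n=60^{16}M,\qquad T=6n,\qquad\theta=\theta(T)=O(\varepsilon\ln\varepsilon^{-1}).$$
Lemma 4 applies for small $\varepsilon$. Start from any configuration at time $-3$. We claim that, uniformly as $\varepsilon\to0$,
$$P\big(x^0\text{ meets }[-n,n],\ \ x^T\text{ misses }[n,3n]\text{ or }[-3n,-n]\big)=o(1). \tag{12}$$
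Erasing the initial configuration outside $[-10n,10n]$ does not affect this event. The process then occupies a space-time region with $O(n^2)=O(\varepsilon^{-14})$ points.

A *gap* is a maximal run of at least three zeros, possibly infinite. A gap at time $t$ is a *parent* of a gap at time $t+1$ if the latter contains its barren cells. Each gap has at most one child. While its line of descendants lasts, the populations on its two sides evolve separately, so Lemma 4 applies to both edges.

Consider a gap of size $m\le T$. If both edges lose less than $m/4$ in $m$ steps, its size after $s\le m$ steps is at most $3m/2-2s$. Its line then ends without doubling. So the gap ever doubles with conditional probability at most $8\theta$.

By Lemma 5 and a union bound, the following holds during $[0,T]$ with probability $1-o(1)$. No $M$ consecutive inner cells become empty together, and no $15$ successive frontier cells, in left-to-right order, fail together. On this event, a gap at time $t+1$ is cut by at most $14$ frontier cells of time $t$ into stretches that were all barren or all inner. Thus
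$$\text{size of a gap}\le30\max\{M,\ \text{size of its largest parent}\}. \tag{13}$$

Suppose the event in (12) occurs. Trace the offending gap backwards through largest parents. By (13), there are two possibilities.

*The line contains a gap of size at most $30M$.* There are $O(n^2)$ choices for its time and position. Follow its descendants forwards, and let $\tau_j$ be the first time their size exceeds $60^jM$. For $j=1,\dots,15$, the size at $\tau_j$ is at most $60^{j+1}M/2$ by (13), and it later exceeds $60^{j+1}M$. Apply the doubling bound at these successive stopping times. This case has probability $O(n^2)(8\theta)^{15}=o(1)$.

*The line reaches time $0$ with size greater than $30M$.* There are only $O(n/M)=O(1)$ such gaps. With probability $1-O(\theta)$, all their edges lose less than $n$ in $T$ steps. Each of these gaps lies on one side of the individual in $[-n,n]$. Its descendant at time $T$ then lies outside $[-4n,4n]$, a contradiction.

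This proves (12).

We finish with a standard block argument. Put $I_i=2ni+[-n,n]$ and $t_j=3+jT$. For $i+j$ even, call $(i,j)$ *bad* if $x^{t_j}$ meets $I_i$ but $x^{t_{j+1}}$ misses $I_{i-1}$ or $I_{i+1}$.

Given the history up to $t_j-3$, each block of row $j$ is bad with probability at most $\delta=o(1)$, independently for indices more than ten apart. Row $j$ is determined by time $t_{j+2}-3$. Selecting a class of $j\bmod2$ and $i\bmod11$ shows that any $m$ given blocks are all bad with probability at most $\delta^{m/22}$.

The contour estimate for oriented percolation [15, Section 10] uses only such a bound. It gives an infinite oriented path of good blocks from $(0,0)$ with probability $1-o(1)$. A finite population whose rightmost individual is at $0$ meets $I_0$ at time $3$ with probability at least $a^3$. It therefore survives with probability $1-o(1)$.

For the stationary measure, start from $10\mathbb Z$, and also call $(i,0)$ bad if $I_i$ is empty at time $3$. This adds at most $3\varepsilon$ to $\delta$. The contour estimate in reverse time shows that $x^{t_j}$ meets $I_0$ with probability at least $1/2$ for all even $j$. At all times, $x^t$ then meets $[-n-2T,n+2T]$ with probability at least $1/2$. Any Cesàro limit is stationary and differs from the empty state. ∎

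### 5.4 Proof of Theorem 2(ii)

If $\phi(011)=\phi(010)=1$, the rightmost individual always survives the next step. If $\phi(011)=\phi(111)=1$, a pair $11$ never dies. So (2) is necessary.

Assume (2). Let $\kappa=2$ if $\phi(101)>0$, and $\kappa=1$ otherwise. Split a finite configuration into *clusters* at runs of at least $\kappa$ zeros, and put
$$S(x)=\{i:x_i=1\}+\{0,\dots,\kappa\}.$$
Mark space-time points independently with probability $a$, and let a frontier cell be colonised exactly when it is marked. Without marks, clusters evolve independently and $S(x^t)$ can only shrink.

Call a cluster *stable* if it is $1$ and $\phi(010)=1$, or if it is $11$ and $\phi(011)=1$. By (2), at most one of these types exists. Without marks, any other cluster vacates its rightmost cell within three steps with probability at least some $\beta>0$. This can be seen from the right end of the cluster.

- Suppose $\phi(011)<1$. An ending $11$ can lose its last cell at once. So can a single final $1$, unless $\phi(010)=1$. In that case an unstable cluster ends in $101$, which can become an ending $11$.
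- Suppose $\phi(011)=1$, so that $\phi(010)<1$ and $\phi(111)<1$. A single final $1$ can die. An ending $111$ can become $01$, and an ending $1011$ can become $111$.

Call a cluster *active* if it is unstable or borders a frontier cell. Let $x\ne0$ have $m\ge1$ active clusters, of which $m_u$ are unstable. Let $D$ be the set of points of $S(x)$ at distance more than ten from all cluster endpoints. For a fixed large $T$, define
$$F(\text{marks})=E\big[\,|S(x^T)\cup D|\ \big|\ \text{marks}\big]-|S(x)| .$$

Only cells within $10T$ of an endpoint of an active cluster contribute to $F$. Each contribution is bounded and depends on boundedly many marks. Hence, with constants depending only on $T$,
$$EF=F(\emptyset)+a\sum_z\big(F(\{z\})-F(\emptyset)\big)+O(a^2m).$$
We have $F(\emptyset)\le-\beta m_u$. Marks within $10T$ of an endpoint of an unstable cluster contribute $O(m_u)$ to the sum.

Any other single mark matters only if it lies at a frontier cell bordering a stable cluster. Suppose it causes a birth at time $s$.

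- The birth may join two clusters. Then $S$ does not grow and the union is unstable. The effect on $F$ is nonpositive, and is at most $-\beta$ if $s\le T-3$.
- Otherwise the cluster becomes one cell longer, and the effect is at most $1$. There is no room for two stable clusters, so it eventually becomes either one stable cluster or empty. The second outcome has positive probability, through $11\to00$ or through $111\to101$ followed by the death of singles. The effect thus tends to a negative limit as $T-s\to\infty$.

Choose $T$ so that in both cases the sum over $s$ is at most $-1$. Then
$$E|S(x^T)|-|S(x)|\le EF\le-\beta m_u+O(am_u)-am+O(a^2m)\le-a/2$$
for small $a$. The nonnegative process $|S(x^{jT})|$ has uniformly negative drift until extinction, so extinction is certain. ∎

### 5.5 Proof of Theorem 3

Survival is Theorem 2(i). For extinction, repeat the construction of Section 3.1 with unit $1$ in place of $100$ and with $\Psi$ truncated at $3$. Use the weights
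$$U(110)=0,\qquad U(111)=\tau,\qquad U(10)=\sigma .$$
First suppose $\phi(101)\ge a$. Take $\tau=\frac12+\frac\lambda8$ and $\sigma=1-\frac\lambda8$, and write $e=\phi(111)$. For the three prefixes, $J-U$ is at least
$$a\big((2-a)\tau-1\big),\qquad(1-e)\big(\sigma-(1+e)\tau\big)-O(a),\qquad1-\sigma-O(a).$$
Since $(1-e)(\sigma-(1+e)\tau)\ge\lambda^2/8$, all three are positive for small $a$.

If $\phi(101)<a$, double both weights. The second bound keeps its form. The first and third become $a(\tau-1)$ and $2-\sigma-O(a)$, which are again positive.

In both cases (8) holds for the right edge, and its mirror image holds for the left edge. A finite population therefore dies out. ∎

## 6 Summary and conclusions

PCA $p254$–$q72$ is exponentially ergodic for $0<p\le1/3$ and has an active phase for $p\ge0.56$. The positive density that the mean field map predicts on $[p_0,1/3]$ is therefore realised by no stationary state. The variants and the two-parameter model of [3] also have both phases. Among all PCA satisfying (1), the only obstructions to a transition in the colonisation probability are an immortal edge and an immortal pair.

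We have not proved that the critical point is unique, that the transition is continuous, or that its exponents are those of directed percolation. For these claims, and for the value $0.38108$, the evidence remains the simulations of [3].

Our upper bound does not use the cooperative rule $\phi(011)=1$. Its method cannot go below the three-neighbour percolation threshold, which is estimated as $0.538$ [16]. A version of the decoupling inequality (11) for the non-monotone process itself would be a natural next step.
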